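\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Iso}{Iso}

\title{Isometric immersions with persistent flat points\\
in exponentially large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space of smooth isometric immersions of a Riemannian
$n$-manifold into $\R^q$ with its $C^\infty$ topology. We show that it can
be disconnected, that free maps need not be dense in it, and that analytic
maps need not be dense even if the metric is analytic. All three phenomena
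occur for values of $q$ which grow exponentially with $n$.
\end{abstract}

\section{Introduction}

Since the work of Nash (\cite{Nash56}, \cite{Nash66}), isometric immersions
of an $n$-manifold into $\R^q$ have been known to be abundant once $q$
exceeds a quadratic function of $n$. The theory rests on \emph{free} maps,
those whose first and second partial derivatives are linearly independent at
each point. Improving on Nash and on \cite{GR}, Gromov proved that for
\begin{equation}\label{eqRange}
q\ \geq\ \tfrac12(n+2)(n+3)
\end{equation}
every strictly short map is a $C^0$ limit of free isometric immersions, which
can be taken real analytic if the metric is (\cite[3.1.7]{PDR}). Much less is
known about the isometric immersions which are $C^\infty$ close to a given
non-free one. Some non-free maps can be made free by a $C^\infty$ small
isometric perturbation, for instance a linear subspace of large codimension
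(\cite[p.~259]{PDR}, \cite[2.E]{Gr22}). See \cite{Gr17} for a survey of the
subject and of its open problems.

Let us fix the setting. For a Riemannian $n$-manifold $(X,g)$ we write
$\Iso(g,q)$ for the set of smooth isometric immersions $X\to\R^q$, with the
topology of $C^\infty$ convergence on compact sets. If the flexibility of free
maps extended to all isometric immersions, the following questions would have
positive answers in the range (\ref{eqRange}), or at least in a similar one.
\begin{itemize}
\item Is $\Iso(g,q)$ connected, up to Euclidean isometries?
\item If $g$ is analytic, are the analytic maps dense in $\Iso(g,q)$?
\item Are the free maps dense in $\Iso(g,q)$?
\end{itemize}
To our knowledge, none of them had been decided in this range. We show that
all three answers are negative, and remain so if (\ref{eqRange}) is replaced
by any polynomial bound. Connectedness fails for $q$ as large as $n+2^{n-4}$
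(theorem \ref{theClopen} and its corollary). Analytic approximation fails for
$q$ as large as $n+1+2^{n-6}$ (theorem \ref{theAnalytic}). Free approximation
fails whenever $n<q<n+n(n-1)2^{n-1}$ (theorem \ref{theFree}), which meets the
range (\ref{eqRange}) for every $n\geq3$. We do not know what happens beyond
these exponential bounds.

The obstructions come from \emph{flat points}, where the second fundamental
form vanishes to high order. The closest earlier work concerns surfaces in
$\R^3$. Hopf and Schilt \cite{HS} used the order of a flat point to
distinguish isometric surfaces which cannot be bent into each other, and
Efimov \cite{Efimov} used flat points to construct unbendable analytic germs.
Rigidity deduced from the Gauss equation in small codimension is studied in
\cite{BBG}, and isometric homotopy in codimension two in \cite{Moore}. In
those cases the isometric system is determined or overdetermined. Our point is
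that flat points survive when it is heavily underdetermined. The reason is
that the Gauss equation is quadratic: if the second fundamental form vanishes
to order $d$, then the curvature vanishes to order $2d$, and doubling the
order multiplies the number of Taylor coefficients by about $2^n$.

\section{The Gauss product}

For symmetric bilinear forms $h,h'$ on $\R^n$ and $\xi,\zeta\in\R^n$, put
$$
(h\wedge h')(\xi,\zeta):=h(\xi,\xi)h'(\zeta,\zeta)+h(\zeta,\zeta)h'(\xi,\xi)
-2h(\xi,\zeta)h'(\xi,\zeta).
$$
This product is commutative, and $\sigma^2\wedge\sigma^2=0$ for a linear form
$\sigma$. By a \emph{tensor} we mean a symmetric bilinear form with
coefficients in $\R[[z_1,\ldots,z_n]]$. The maximal ideal of this ring is
denoted by $\m$. Degrees always refer to the coefficients. For $N$-tuples of
tensors we set $h\wedge h':=\sum_a h^a\wedge h'^a$. The \emph{initial form}
of a non-zero tuple is its non-zero homogeneous part of lowest degree.

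Let $F\in\Iso(g,n+N)$. Fix a chart $z$ centered at $p\in X$ and an orthonormal
normal frame near $p$. The Taylor series of the components of the second
fundamental form $\II_F$ are an $N$-tuple $\Theta$ of tensors, and the Gauss
equation reads
\begin{equation}\label{eqGauss}
\Theta\wedge\Theta=2K_g,\qquad
K_g(\xi,\zeta):=\langle R_g(\xi,\zeta)\zeta,\xi\rangle .
\end{equation}
A change of frame multiplies the initial form of $\Theta$ by an element of
$O(N)$. If $F'$ is $C^{r+2}$ close to $F$ near $p$, the Gram--Schmidt process
gives a frame for $F'$ in which $\Theta'$ is close to $\Theta$ modulo
$\m^{r+1}$. Finally, suppose that the $k$-jet of $F$ is $(z,v(z))$, where
$v\neq0$ is an $N$-tuple of forms of degree $k\geq2$. Then, in a suitable
frame, the initial form of $\Theta$ is $\Hess v$.

\begin{definition}
An $N$-tuple $H$ of homogeneous tensors of degree $d\geq1$ is \emph{stiff} if
$H\wedge h\neq0$ for every non-zero homogeneous $N$-tuple $h$ of degree less
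than $d$.
\end{definition}

We want stiff tuples of Hessians with exponentially many members. Two known
facts are needed, and we include their proofs. The first is the infinitesimal
version of the Beez--Killing theorem.

\begin{lemma}\label{lemBeez}
Let $h,h'$ be real symmetric bilinear forms with $h\wedge h'=0$. If $h$ has
rank at least three, then $h'=0$.
\end{lemma}
\begin{proof}
Take a basis $(\xi_i)$ in which $h$ is diagonal, with entries $\lambda_i$ and
$\lambda_1\lambda_2\lambda_3\neq0$. The equations
$\lambda_ih'_{jj}+\lambda_jh'_{ii}=0$ for $i\neq j$ give
$h'_{11}=h'_{22}=h'_{33}=0$. For $i\leq3$ and $\zeta$ in the span of the
$\xi_j$ with $j\neq i$, evaluation on $(\xi_i,\zeta)$ now gives
$h'(\zeta,\zeta)=0$. Any two basis vectors lie in one of these three spans.
\end{proof}

The second fact concerns the power ideals studied in \cite{FOS} and \cite{BO}.

\begin{lemma}\label{lemPowers}
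Let $L_1,\ldots,L_N$ be distinct linear forms of the shape
$x_0\pm x_1\pm\ldots\pm x_s$. If $\sum_aL_a^e\,p_a=0$ with forms $p_a$ of
degree $j\leq e-s$, then all $p_a$ vanish.
\end{lemma}
\begin{proof}
Write $L_a=\lambda_a\cdot x$. The pairing $\langle P,Q\rangle=P(\partial)Q$ on
forms of degree $e+j$ is non-degenerate, and
$\langle L_a^ep_a,Q\rangle=e!\,(p_a(\partial)Q)(\lambda_a)$. By homogeneity,
this number depends only on the $j$-jet at $\lambda_a$ of the restriction of
$Q$ to $\{x_0=1\}$.

Let $I=(x_1^2-1,\ldots,x_s^2-1)$. The quotient $\R[x_1,\ldots,x_s]/I^{j+1}$ is
the product of the spaces of $j$-jets at the points $(\pm1,\ldots,\pm1)$. It
is spanned by products of a squarefree monomial with at most $j$ generators of
$I$, and these have degree at most $s+2j\leq e+j$. So the jets of $Q$ at the
points $\lambda_a$ can be prescribed independently. Hence each summand
$L_a^ep_a$ is orthogonal to all $Q$, and is zero.
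\end{proof}

\begin{proposition}\label{propStiff}
Let $m\geq6$ and $1\leq N\leq2^{m-4}$. There are an integer $k=d+2$ and an
$N$-tuple $v$ of forms of degree $k$ on $\R^m$ with the following properties.
\begin{enumerate}
\item For each $n\geq m$, the tuple $\Hess v$ is stiff on
$\R^n=\R^m\times\R^{n-m}$.
\item If $\gamma$ is an $N$-tuple of forms of degree $k$ on $\R^m$ and
$\Hess v\wedge\Hess\gamma=0$, then $\gamma=Cv$ for a constant skew-symmetric
matrix $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $s=m-4$ and use coordinates $x=(x_0,\ldots,x_s)$, $y=(y_0,y_1,y_2)$ on
$\R^m$. Choose $L_1,\ldots,L_N$ as in lemma \ref{lemPowers}. Set
$e_a=2^a(s+6)$, $d=2e_N$ and
$$
v^a=u^a+w^a,\qquad u^a=L_a(x)^d\,|x|^2,\qquad
w^a=y_0^{k-1-e_a}\,y_1^{e_a}\,y_2 .
$$
At $x=\lambda_a$ the Hessian of $u^a$ is positive definite on the $x$-space,
whose dimension is at least three. The Hessian of a monomial $y^\mu$ at
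$(1,1,1)$ has determinant $\mu_0\mu_1\mu_2(|\mu|-1)$. So both $\Hess u^a$ and
$\Hess w^a$ have rank at least three on a dense set.

Let $h$ be a tuple of polynomial tensors on $\R^n$ of bidegree $(i,j)$ in
$(x,y)$, depending arbitrarily on the remaining variables. We claim that
\begin{equation}\label{eqClaim}
i+j\leq d,\quad \Hess u\wedge h=\Hess w\wedge h=0
\quad\Longrightarrow\quad h=0 .
\end{equation}
Suppose first that $i\leq d-s-4$. Write $\Hess u^a=L_a^{d-2}P^a$ with $P^a$ of
degree two. Then $\sum_aL_a^{d-2}(P^a\wedge h^a)=0$, and $P^a\wedge h^a$ has
degree $i+2\leq(d-2)-s$ in $x$. We apply lemma \ref{lemPowers} to the
coefficient of each monomial in the variables other than $x$, including $\xi$
and $\zeta$. This gives $P^a\wedge h^a=0$ for every $a$, and $h^a=0$ by lemma
\ref{lemBeez}. In the remaining case we have $j\leq s+3$. The exponents of
$y_1$ in $\Hess w^a\wedge h^a$ then lie in $[e_a-2,\,e_a+s+3]$. These
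intervals are pairwise disjoint, so each $\Hess w^a\wedge h^a$ vanishes, and
lemma \ref{lemBeez} applies again. This proves (\ref{eqClaim}).

Now let $h$ be homogeneous of degree at most $d$ with $\Hess v\wedge h=0$, and
decompose it by bidegree as $h=\sum h_{ij}$. The terms $\Hess u\wedge h_{ij}$
and $\Hess w\wedge h_{ij}$ have bidegrees $(d+i,j)$ and $(i,d+j)$. The only
two terms which share a bidegree are $\Hess u\wedge h_{0d}$ and
$\Hess w\wedge h_{d0}$. All other terms must vanish, so (\ref{eqClaim}) gives
$h=h_{d0}+h_{0d}$. In particular $h=0$ if its degree is less than $d$, which
is the first assertion.

For the second, take $n=m$ and $h=\Hess\gamma$. A monomial of degree $k\geq5$
which involves both $x$ and $y$ has a second derivative which still involves
both. Therefore $\gamma^a=\alpha^a(x)+\beta^a(y)$. Evaluate the part of
bidegree $(d,d)$ of the equation on $\xi=(x,0)$ and $\zeta=(0,y)$. By Euler's
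formula we obtain
$$
\sum_a\big(u^a(x)\beta^a(y)+\alpha^a(x)w^a(y)\big)=0 .
$$
The $u^a$ are linearly independent by lemma \ref{lemPowers}, and the $w^a$ are
distinct monomials. It follows that $\beta=Cw$ and $\alpha=-C^Tu$ for a
constant matrix $C$. The part of bidegree $(0,2d)$, evaluated on
$(\partial_{y_0},\partial_{y_2})$, then says
$$
\sum_{a,b}C_{ab}\,(\partial_{y_0}\partial_{y_2}w^a)
(\partial_{y_0}\partial_{y_2}w^b)=0 .
$$
The product of derivatives is a non-zero monomial with exponent $e_a+e_b$ in
$y_1$, and this number determines the unordered pair $\{a,b\}$. So $C$ is
skew-symmetric and $\gamma=Cv$.
\end{proof}

\section{Deformations of flat points}

We now show that a flat point modelled on the tuple $v$ cannot be removed by
any isometric deformation, small or large.

\begin{theorem}\label{theClopen}
Let $n\geq6$ and $n<q\leq n+2^{n-4}$. Let $X$ be a closed real analytic
$n$-manifold which embeds smoothly in $\R^q$. Then there are an analytic
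embedding $f:X\to\R^q$, with induced metric $g$, and a point $p\in X$ such
that $f$ lies in an open and closed subset $\cU\subset\Iso(g,q)$ all of whose
members satisfy $\II_F(p)=0$. The set $\cU$ is invariant under the isometries
of $\R^q$.
\end{theorem}

The main step is the following lemma. Its second part allows one more normal
direction and will be used in the next section. Closeness of tensors is
measured in the finite-dimensional space of tensors modulo $\m^{2d}$, and
$\equiv$ means congruence modulo $\m^{2d}$.

\begin{lemma}[Persistence]\label{lemPersist}
Let $\Theta_0$ be an $N$-tuple whose initial form is stiff of degree $d$.
\begin{enumerate}
\item If $\Theta$ is close enough to $\Theta_0$ and
$\Theta\wedge\Theta\equiv0$, then the coefficients of $\Theta$ lie in $\m^d$.
\item Let $\tau\in\R^n$ satisfy $\Theta_0(\tau,\cdot)=0$, and let $\theta_0$
be a tensor such that $\theta_0(\tau,\tau)$ is a unit. The same conclusion on
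$\Theta$ holds for each pair $(\Theta,\theta)$ close enough to
$(\Theta_0,\theta_0)$ with
$$
\Theta(\tau,\tau)=0\quad\mbox{and}\quad
\Theta\wedge\Theta+\theta\wedge\theta\equiv0 .
$$
Moreover, the value of $\theta$ at the origin then has rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
On the space of $N$-tuples $h$ of polynomial tensors of degree less than $d$,
consider the linear map
$$
\Lambda_0:\ h\longmapsto 2\,\Theta_0\wedge h \mod \m^{2d}.
$$
It is injective: the product of the initial forms of $\Theta_0$ and of
$h\neq0$ is non-zero by stiffness and has degree less than $2d$. All linear
maps close to $\Lambda_0$ are therefore injective.

Write $\Theta=A+B$, where $A$ collects the terms of degree less than $d$. Then
$A+2B$ is close to $2\Theta_0$, and $\Theta\wedge\Theta\equiv(A+2B)\wedge A$.
In the first case, $A$ lies in the kernel of $h\mapsto(A+2B)\wedge h$, a map
close to $\Lambda_0$. Hence $A=0$.

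In the second case put $\lambda=\theta(\tau,\tau)$,
$\sigma=\theta(\tau,\cdot)$ and $E=\sum_a\Theta^a(\tau,\cdot)^2$. Evaluating
the equation on $(\tau,\zeta)$ gives $\lambda\theta\equiv\sigma^2+E$.
Consequently
$$
\theta\wedge\theta\equiv S\wedge E,\qquad S:=\lambda^{-2}(2\sigma^2+E).
$$
With $\eta^a:=(A^a+2B^a)(\tau,\cdot)$ we have
$E\equiv\sum_a\eta^a\cdot A^a(\tau,\cdot)$, where the dot between linear forms
is the symmetric product. So $A$ lies in the kernel of
$$
h\longmapsto(A+2B)\wedge h+S\wedge\sum_a\eta^a\cdot h^a(\tau,\cdot)
\mod\m^{2d}.
$$
The tensor $S$ stays bounded, and the $\eta^a$ are small because
$\Theta_0(\tau,\cdot)=0$. Thus this map is close to $\Lambda_0$, and $A=0$. At
the origin we are left with $\theta=\lambda^{-1}\sigma^2$.
\end{proof}

The passage from jets to closed manifolds is routine.

\begin{lemma}\label{lemGlobal}
Let $X$ be a closed real analytic $n$-manifold which embeds smoothly in
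$\R^{n+N}$. Let $V$ be an $N$-tuple of polynomials in $\m^2$, and let
$r\geq1$. Then some analytic embedding $X\to\R^{n+N}$ has the $r$-jet of
$(z,V(z))$ at the center $p$ of some smooth chart $z$.
\end{lemma}
\begin{proof}
Near one of its points, the embedded manifold is the graph of a map $\psi$
over the tangent space. Replace $\psi$ by $\psi+\chi(z/\epsilon)(V-\psi)$,
with a cut-off function $\chi$ equal to one near the origin. For small
$\epsilon$ this change is $C^1$ small, so we get a smooth embedding with the
required jet. Approximate it in $C^r$ by an analytic map
(\cite[\S2.5]{Hirsch}). Finitely many global analytic functions span the
$r$-jets at $p$, so a small analytic correction restores the jet.
\end{proof}

\begin{proof}[Proof of the theorem]
Take $v$ from proposition \ref{propStiff} with $m=n$ and $N=q-n$, and put
$H=\Hess v$. Let $f$ be given by lemma \ref{lemGlobal} for $V=v$ and $r=k$. By
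(\ref{eqGauss}),
\begin{equation}\label{eqCurv}
2K_g=H\wedge H \mod \m^{2d+1}.
\end{equation}
Let $\cU$ be the set of those $F\in\Iso(g,q)$ for which $\Theta$, taken modulo
$\m^{d+1}$, lies in the orbit $O(N)H$. This set contains $f$ and is invariant
under isometries of $\R^q$. It is closed because the orbit is compact.

To see that it is open, let $F$ be close to a member of $\cU$. All elements of
$O(N)H$ are stiff, so (\ref{eqGauss}), (\ref{eqCurv}) and lemma
\ref{lemPersist} show that the tuple $\Theta$ of $F$ has no terms of degree
less than $d$. Its part $\Theta_d$ of degree $d$ is a tuple of Hessians.
Indeed, let $(\nu_a)$ be the normal frame and put
$\phi^a=\langle F-F(p),\nu_a(p)\rangle$. The covariant Hessian
$\nabla^2\phi^a=\langle\II_F,\nu_a(p)\rangle$ agrees with $\Theta^a$ modulo
$\m^{d+1}$. For a series in $\m^2$, the initial form of the covariant Hessian
is the ordinary Hessian of the initial form. So $\phi^a\in\m^k$ and
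$\Theta_d=\Hess V$, where $V$ is the part of degree $k$ of $(\phi^a)$.

The tuple $V$ is close to $O(N)v$, and $\Hess V\wedge\Hess V=H\wedge H$ by
(\ref{eqCurv}). Fix an $O(N)$-invariant scalar product on tuples of forms, and
choose $O\in O(N)$ so as to minimize the length of $\gamma=OV-v$. Then
$\gamma$ is small and orthogonal to $Cv$ for all skew-symmetric $C$. It
satisfies
$$
2H\wedge\Hess\gamma=-\Hess\gamma\wedge\Hess\gamma .
$$
By the second part of proposition \ref{propStiff}, this implies
$|\gamma|\leq c\,|\gamma|^2$ with a constant $c$ depending only on $v$. Hence
$\gamma=0$ and $F\in\cU$.
\end{proof}

\begin{corollary}\label{corDisconnected}
Let $n\geq11$ and $\frac12(n+2)(n+3)\leq q\leq n+2^{n-4}$. Every closed real
analytic $n$-manifold carries an analytic metric $g$ for which $\Iso(g,q)$ is
disconnected, even modulo the isometries of $\R^q$.
\end{corollary}
\begin{proof}
The manifold embeds in $\R^q$ by Whitney's theorem, so theorem \ref{theClopen}
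applies. Gromov's theorem quoted in the introduction, applied to a constant
map, gives a free member of $\Iso(g,q)$. It does not belong to $\cU$.
\end{proof}

\section{Approximation by analytic maps}

In this section we let the flat points form a surface, and prove the following
statement.

\begin{theorem}\label{theAnalytic}
Let $n\geq8$ and $n+2\leq q\leq n+1+2^{n-6}$. Let $D\subset\R^2$ be the open
unit disc. There are a metric $g$ with polynomial coefficients on
$D\times\R^{n-2}$ and an embedding $f\in\Iso(g,q)$ which has a neighborhood in
$\Iso(g,q)$ containing no real analytic map.
\end{theorem}

The starting point is a classical flat surface in $\R^3$, a disc with three
caps rolled up. An analytic developable surface cannot have its rulings in
this triangular position. In a larger Euclidean space, flat surfaces need not
be developable. The role of the factor $\R^{n-2}$ is to force the disc to
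remain so.

We use the following result of Hartman and Nirenberg (\cite{HN}, see also
\cite[\S5-8]{doCarmo}). Let $\phi$ be a smooth function on $D$ with
$\det\Hess\phi=0$, and suppose that $\Hess\phi(t)\neq0$. Let $c_t$ be the open
chord of $D$ through $t$ in the direction of the kernel of $\Hess\phi(t)$.
Then $\nabla\phi$ is constant on $c_t$, and $\Hess\phi$ vanishes nowhere on
$c_t$.

\begin{lemma}\label{lemTripod}
Let $\phi$ be analytic on $D$ with $\det\Hess\phi=0$, and let $t_1,t_2,t_3$ be
points where $\Hess\phi\neq0$. It cannot happen that, for each $i$, the two
points other than $t_i$ lie strictly on the same side of $c_{t_i}$.
\end{lemma}
\begin{proof}
The chord $c_t$ is defined for $t$ in a dense subset of $D$, and two such
chords are equal or disjoint. Two limits of such chords are also equal or
disjoint, since a crossing inside $D$ is stable under perturbation. Hence each
$t\in D$ lies on exactly one limit chord, which we again call $c_t$. By
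uniqueness, it depends continuously on $t$.

Suppose that the configuration occurs. For $t$ in the segment $[t_1,t_2]$, the
chord $c_t$ is transverse to the segment. Otherwise it would contain $t_1$ and
$t_2$, although $t_2\notin c_{t_1}$. Let $\nu(t)$ be the unit normal of $c_t$
with $\nu(t)\cdot(t_2-t_1)>0$. The continuous function $\nu(t)\cdot(t_3-t)$ is
positive at $t_1$ and negative at $t_2$. So $t_3\in c_t$ for some
$t\in[t_1,t_2]$. Then $c_{t_3}=c_t$ meets the segment, contrary to the
assumption.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $\tau_1,\tau_2,\tau_3\in\R^2$ be unit vectors with sum zero, and put
$t_i=\frac78\tau_i$. The caps $\{t\in D:t\cdot\tau_i\geq\frac34\}$ are
pairwise disjoint. Choose a smooth function
$\vartheta:\R\to[0,\frac\pi4]$ which vanishes on $(-\infty,\frac34]$ and has
$\vartheta'(\frac78)\neq0$. Define $f_0:D\to\R^3$ by
$$
f_0(t)=\Big(t+\sum_i\tau_i\int_0^{t\cdot\tau_i}(\cos\vartheta-1),\ \
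\sum_i\int_0^{t\cdot\tau_i}\sin\vartheta\Big).
$$
This is an isometric embedding of the flat disc, planar outside the caps and
cylindrical on each of them. The Hessian of its last coordinate at $t_i$ has
rank one and kernel $\tau_i^\perp$.

Take $v$ from proposition \ref{propStiff} with $m=n-2$ and $N=q-n-1$, and set
$$
f(t,z)=\big(f_0(t),\,z,\,v(z)\big),\qquad
g=|dt|^2+|dz|^2+\sum_a(dv^a)^2 .
$$
At each point $(t,0)$, the Taylor series of $K_g$ has coefficients in
$\m^{2d}$. At $(t_1,0)$, the second fundamental form of $f$ consists of a
tensor $\theta_0$ coming from $f_0$ and an $N$-tuple $\Theta_0$ coming from
the graph of $v$. With $\tau=(\tau_1,0)$, they satisfy the hypotheses of the
second part of lemma \ref{lemPersist}.

Let $F\in\Iso(g,q)$ be close to $f$. Near $(t_1,0)$ the vector
$\II_F(\tau,\tau)$ does not vanish. We normalize it and complete it by
Gram--Schmidt to an orthonormal normal frame close to that of $f$. Let
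$(\theta,\Theta)$ be the components of $\II_F$ in this frame, so that
$\Theta(\tau,\tau)=0$. For $t$ near $t_1$, their Taylor series at $(t,0)$ are
close to $(\theta_0,\Theta_0)$ modulo $\m^{2d}$. By (\ref{eqGauss}) and lemma
\ref{lemPersist}, $\II_F(t,0)$ is a normal vector times a form of rank one.

Let $\phi(t)$ be the third coordinate of $F(t,0)$. Since $g$ is a product
metric with Euclidean first factor, the second derivatives of $F$ with respect
to $t$ are values of $\II_F$. Thus $\det\Hess\phi=0$ in a neighborhood of
$t_1$. If $F$ were analytic, this equation would hold on all of $D$. But
$\phi$ is $C^2$ close to the last coordinate of $f_0$ at the three points
$t_i$. So $\Hess\phi(t_i)\neq0$, and $c_{t_i}$ is almost orthogonal to
$\tau_i$. This is the configuration excluded by lemma \ref{lemTripod}.
\end{proof}

\section{Approximation by free maps}

The embedding of theorem \ref{theClopen} is not a limit of free isometric
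immersions. If only this property is wanted, a dimension count can replace the
explicit tuple $v$. It gives a better bound and works in low dimensions.

\begin{theorem}\label{theFree}
Let $n\geq2$ and $n<q<n+n(n-1)2^{n-1}$. Let $X$ be a closed real analytic
$n$-manifold which embeds smoothly in $\R^q$. Then there is an analytic
embedding $f:X\to\R^q$, with induced metric $g$, which has a neighborhood in
$\Iso(g,q)$ containing no free map.
\end{theorem}
\begin{proof}
Put $N=q-n$ and $b_j=\binom{n+j}{n}$, and let $k\geq3$. Let $P$ be the space
of polynomial maps $(\R^n,0)\to(\R^q,0)$ of degree at most $2k-2$, and let $G$
be the space of tensors modulo $\m^{2k-2}$. Taking the induced metric defines
a polynomial map $\Phi:P\to G$.

This map is a submersion at each $F\in P$ which is free at the origin, by the
usual inversion of the linearized equation (\cite{Nash56}). Given a tensor
$\gamma$, freeness allows us to solve
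$$
\langle\partial_iF,u\rangle=0,\qquad
\langle\partial_i\partial_jF,u\rangle=-\tfrac12\gamma_{ij}
$$
in power series. Then
$\langle\partial_iF,\partial_ju\rangle+\langle\partial_jF,\partial_iu\rangle
=\gamma_{ij}$, so the truncation of $u-u(0)$ is a preimage of $\gamma$ under
$d\Phi_F$.

Let $Y\subset P$ be the fibre of $\Phi$ over the Euclidean metric, and let
$Y^\circ$ consist of its members which are free at the origin. The
semialgebraic set $Y^\circ$ is empty or is a manifold of dimension
$$
e=q\,(b_{2k-2}-1)-\tbinom{n+1}{2}\,b_{2k-3}.
$$
Its closure has the same dimension (\cite[2.8.2]{BCR}). On the other hand, $Y$
contains the affine space $Z$ of all maps $(z,V(z))$ in $P$ with $V^a\in\m^k$,
because the coefficients of $(dV^a)^2$ then lie in $\m^{2k-2}$. We have
$\dim Z=N(b_{2k-2}-b_{k-1})$, and so
\begin{equation}\label{eqExcess}
\dim Z-e=\tbinom{n+1}{2}\,b_{2k-3}-n\,b_{2k-2}-N\,b_{k-1}+q .
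\end{equation}
For fixed $n$ and $q$, the right hand side equals
$$
\big(n(n-1)2^{n-1}-N\big)\frac{k^n}{n!}+O(k^{n-1}).
$$
Choose $k$ such that it is positive. Then some $(z,V(z))\in Z$ lies outside
the closure of $Y^\circ$. Let $f$ be an analytic embedding with this
$(2k-2)$-jet at $p$, as in lemma \ref{lemGlobal}. For every $F\in\Iso(g,q)$,
the $(2k-2)$-jet of $F-F(p)$ at $p$ belongs to $Y$. If $F$ is $C^{2k-2}$ close
to $f$, this jet is not in $Y^\circ$, so $F$ is not free at $p$.
\end{proof}

\section{Examples and bounds}

Formula (\ref{eqExcess}) shows how many derivatives are needed to see the
obstruction. For surfaces in $\R^5$ its value is $\frac12(k-1)(k-16)$. Taking
$k=17$, we get an analytic two-sphere in $\R^5$ which is not a $C^{32}$ limit
of free isometric immersions.

In high dimensions few derivatives suffice. For $k=3$, the expression
(\ref{eqExcess}) is positive for all $N$ up to a bound asymptotic to $n^3/12$.
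So no quadratic condition on $q$ guarantees approximation by free isometric
immersions, even in the $C^4$ topology.

The following table compares the bound (\ref{eqRange}) with the largest $q$
covered by each theorem.
$$
\begin{array}{r|r|r|r|r}
n&\frac12(n+2)(n+3)&\mbox{theorem \ref{theClopen}}
&\mbox{theorem \ref{theAnalytic}}&\mbox{theorem \ref{theFree}}\\ \hline
3&15&-&-&26\\
4&21&-&-&99\\
11&91&139&44&112\,650\\
13&120&525&142&638\,988\\
20&253&65\,556&16\,405&199\,229\,459
\end{array}
$$
The three theorems reach the range (\ref{eqRange}) for all $n\geq11$,
$n\geq13$ and $n\geq3$, respectively.

\paragraph{Remark:} For $q>n+n(n-1)2^{n-1}$ the leading coefficient of
(\ref{eqExcess}) is negative, and flat points of high order no longer form a
set of excess dimension. It is conceivable that the three questions of the
introduction have positive answers once $q\geq C^n$ for a suitable constant
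$C$. We have no proof of this. Our results show that such a constant cannot be
smaller than two.

\end{document}
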